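\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{12, 24 and the existence of toric 1-skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Godinho, von Heymann and Sabatini extended the ``12'' and ``24'' Theorems to those Hamiltonian circle actions with isolated fixed points that admit a toric 1-skeleton. We prove that such a skeleton always exists in the K\"ahler case, and we construct symplectic examples without one in every even dimension at least $22$. This answers a question of Jang and Tolman, positively for K\"ahler manifolds and negatively in general.

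As a consequence we obtain an inequality between the Betti numbers and the pseudoindex of any Fano manifold carrying a torus action with finitely many fixed points.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The lattice lengths of the edges of a reflexive polygon and of its dual add up to $12$, and those of a smooth reflexive polytope of dimension three add up to $24$. In \cite{GHS}, Godinho, von Heymann and Sabatini computed the total edge length of a smooth reflexive polytope of any dimension. Singular polytopes were then treated by Batyrev and Schaller \cite{BS}.

The formula of \cite{GHS} is the toric case of a theorem on circle actions. A {\bf Hamiltonian $S^1$-space} $(M,\omega,\psi)$ is a compact connected symplectic manifold with a Hamiltonian circle action that has moment map $\psi$ and finitely many fixed points. The role of the edges of the polytope is played by a {\bf toric 1-skeleton}, a family of invariant symplectic spheres that uses every weight at every fixed point exactly once (see Definition \ref{def:skeleton}).

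\begin{thm}[{\cite[Theorem 1.5, Lemma 4.13]{GHS}}]\label{thm:GHS}
Let $(M,\omega,\psi)$ be a Hamiltonian $S^1$-space of dimension $2n$ with a toric 1-skeleton $\{S_e\}_{e\in E}$. Then $\sum_e[S_e]$ is Poincar\'e dual to $c_{n-1}$, and
\begin{equation}\label{eq:GHS}
\sum_{e\in E}c_1[S_e]=\sum_{j=0}^n\Big[6\Big(j-\frac n2\Big)^2-\frac n2\Big]b_{2j}(M).
\end{equation}
\end{thm}

The right-hand side equals $c_1c_{n-1}[M]$ whether or not there is a skeleton \cite[Corollary 3.1]{GS}. What the skeleton provides is a decomposition of this number into $\frac n2\chi(M)$ integers, which are positive if $M$ is monotone. The bounds on Betti numbers in \cite[Section 5]{GHS} and the results of \cite{Ch1} rest on this decomposition.

In \cite[Lemma 4.11]{GHS} a skeleton is constructed when the action extends to a GKM action, when $\dim M=4$, and when the weights at each fixed point are pairwise coprime and different from $\pm1$. The authors point out that no space without a skeleton is known. Earlier, Jang and Tolman had asked whether the weights can always be paired by a multigraph along whose edges $\psi$ increases \cite[Question 1.3]{JT}. The two problems are equivalent (Proposition \ref{prop:criterion}). Further positive results cover $8$-manifolds with five fixed points \cite{JT}, torus actions of complexity one \cite{Ch2}, and actions of a $2$-torus on $8$-manifolds with six fixed points \cite{GLS}.

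Our first result removes the hypothesis of Theorem \ref{thm:GHS} for K\"ahler manifolds, with no condition on the dimension, the weights or the size of the symmetry group. We call $(M,\omega,\psi)$ {\bf K\"ahler} if it has an invariant complex structure compatible with $\omega$.

\begin{thm}\label{thm:kahler}
Every K\"ahler Hamiltonian $S^1$-space admits a toric 1-skeleton. It can be chosen so that each of its spheres is homologous to a nonempty sum of invariant rational curves with positive integer coefficients.
\end{thm}

Our second result shows that the hypothesis cannot be removed in general.

\begin{thm}\label{thm:counter}
For every $n\geq 11$ there are a Hamiltonian $S^1$-space $(M,\omega,\psi)$ of dimension $2n$ and a regular value $c$ of $\psi$ such that, at the fixed points with $\psi<c$, the weight $-1$ occurs more often than the weight $+1$. In particular $M$ admits no toric 1-skeleton, and the question of Jang and Tolman has a negative answer.
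\end{thm}

In Sect.\ \ref{sec:skeleton} we reduce the existence of a skeleton to inequalities between numbers of weights. In Sect.\ \ref{sec:kahler} we prove these inequalities in the K\"ahler case, by identifying the relevant differences with dimensions of cohomology groups. The examples of Theorem \ref{thm:counter} are built in Sect.\ \ref{sec:counter} by blowing up a toric manifold repeatedly. The blow-ups push a fixed point with weight $-1$ down along a $4$-dimensional symplectic submanifold, until no weight $+1$ is left below it to be its partner. Sect.\ \ref{sec:fano} contains the consequences for projective and Fano manifolds.

\begin{rmk}
The bound $n\geq 11$ has not been optimized. We do not decide whether a skeleton always exists for $3\leq n\leq 10$, or for monotone spaces that are not K\"ahler.
\end{rmk}

\section{Toric 1-skeletons and increasing multigraphs}\label{sec:skeleton}

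\subsection{Preliminaries: weights and multigraphs}
Let $\xi$ generate the action of $S^1=\R/2\pi\Z$, so that $d\psi=-\iota_\xi\omega$. Around a fixed point $p$ there is an equivariant Darboux chart in which $\psi=\psi(p)+\frac12\sum_j w_j|z_j|^2$. The nonzero integers $w_j$ are the {\bf weights} at $p$. We write $\lambda_p$ for the number of negative weights, and $\nu_p^{+}$, $\nu_p^-$ for the multiplicities of the weights $+1$, $-1$. The function $\psi$ is Morse, with index $2\lambda_p$ at $p$, and its levels are connected \cite{At}.

Each component $Z$ of $M^{\Z_k}$ is a Hamiltonian $S^1$-space for the circle $S^1/\Z_k$. The weights $\pm1$ of this action correspond to the weights $\pm k$ of $M$ at the fixed points in $Z$.

\begin{defin}\label{def:skeleton}
Consider a directed multigraph with vertex set $M^{S^1}$ and edge set $E$, with edges labeled by positive integers. It {\bf describes} $M$ if
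\begin{itemize}
\item[(a)] the weights at $p$ are the labels of the edges leaving $p$, together with the negatives of the labels of the edges entering $p$;
\item[(b)] the ends of an edge labeled by $k$ lie in one component of $M^{\Z_k}$.
\end{itemize}
It is {\bf increasing} if $\psi(p)<\psi(q)$ for each edge from $p$ to $q$.

A {\bf toric 1-skeleton} consists of a multigraph describing $M$ and, for each edge $e$ from $p$ to $q$ labeled by $k$, an embedded invariant symplectic sphere $S_e$ on which $S^1$ acts with weight $k$ at $p$ and $-k$ at $q$.
\end{defin}

This is \cite[Definition 4.10]{GHS}, with the weights on $S_e$ made explicit as in \cite{Ch1}. Note that $|E|=\frac n2\chi(M)$.

\subsection{From multigraphs to spheres}

\begin{lemma}\label{lem:sphere}
Let $p,q$ be fixed points of a Hamiltonian $S^1$-space with $\nu_p^+>0$, $\nu_q^->0$ and $\psi(p)<\psi(q)$. Then there is an embedded invariant symplectic sphere with weight $1$ at $p$ and $-1$ at $q$. Near $p$ and $q$ it is a coordinate axis of an equivariant Darboux chart.
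\end{lemma}

\begin{proof}
We may assume $n\geq2$. The action is effective. Let $M^\circ$ be the set where it is free, and let $\min\psi<c<\max\psi$. We claim that $\psi^{-1}(c)\cap M^\circ$ is nonempty and connected. Near a fixed point, the connected set $\psi^{-1}(c)$ is a cone over a product of two spheres of odd dimension. So it stays connected when the fixed points are removed. In the remaining manifold, the non-free points form finitely many closed submanifolds of codimension at least $2$. This proves the claim.

Take an invariant metric that is Euclidean in charts around $p$ and $q$, and let $\phi_s$ be the local flow of $\nabla\psi/|\nabla\psi|^2$ on $M^\circ$. The interval $(\psi(p),\psi(q))$ is covered by finitely many open intervals, each of which parametrizes an integral curve by the value of $\psi$. We take the first curve to be a ray in an axis of weight $1$ at $p$, and the last to be a ray in an axis of weight $-1$ at $q$.

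If two consecutive curves both meet the level $c$, join them by a smooth path $\sigma\colon[0,1]\to\psi^{-1}(c)\cap M^\circ$. We pass from one curve to the other along $s\mapsto\phi_s(\sigma(\rho(s)))$, where $\rho$ increases from $0$ to $1$ in a small neighborhood of $s=0$. This gives a smooth curve $\gamma\colon(\psi(p),\psi(q))\to M^\circ$ with $\psi(\gamma(c))=c$.

The map $(\theta,c)\mapsto e^{i\theta}\cdot\gamma(c)$ is an embedding, and it is symplectic because $\omega(\gamma',\xi)=d\psi(\gamma')=1$. Adding $p$ and $q$ to its image gives the sphere.
\end{proof}

\begin{prop}\label{prop:criterion}
For a Hamiltonian $S^1$-space the following are equivalent:
\begin{itemize}
\item[(i)] it admits a toric 1-skeleton;
\item[(ii)] it is described by an increasing multigraph;
\item[(iii)] for all $k\geq1$, all components $Z$ of $M^{\Z_k}$ and all $c\in\R$, the weight $-k$ occurs in $Z\cap\{\psi\leq c\}$ at most as often as the weight $k$ occurs in $Z\cap\{\psi<c\}$.
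\end{itemize}
Moreover, every multigraph as in \emph{(ii)} belongs to a toric 1-skeleton.
\end{prop}

\begin{proof}
On an invariant symplectic sphere, $\psi$ is minimal at the pole with positive weight, so (i) implies (ii). For the converse and the last claim, apply Lemma \ref{lem:sphere} to the components of the manifolds $M^{\Z_k}$. Clearly (ii) implies (iii). Finally, $k$ and $-k$ occur equally often in $Z$ by \cite[Proposition 2.11]{Ha}. List the occurrences of each by increasing value of $\psi$, and pair the two lists in order. By (iii) the resulting multigraph is increasing.
\end{proof}

\section{Theorem \ref{thm:kahler}: the K\"ahler case}\label{sec:kahler}

Following an idea of Kosniowski, Jang and Tolman deduced from the rigidity of the Hirzebruch genus that
\[
\sum_{\lambda_p=i}\nu_p^+=\sum_{\lambda_q=i+1}\nu_q^-\qquad\text{for all } i
\]
\cite[Proposition 2.2]{JT}. We refine this identity by working with cohomology groups instead of indices. The tool is local cohomology along the cells of the action, as in Kempf's Grothendieck--Cousin complex \cite{Ke} and in Wu's approach to Witten's holomorphic Morse inequalities \cite{Wu}.

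\subsection{Cells and local cohomology}
Let $Z$ be a K\"ahler Hamiltonian $S^1$-space. Since $H^{2,0}(Z)=0$ by \cite{CL}, the manifold $Z$ is projective. It is also simply connected, so the action extends to an algebraic action of $\C^*$. The orbits of $\R_{>0}\subset\C^*$ are the gradient lines of $\psi$. By \cite{BB}, $Z$ is the disjoint union of the locally closed cells
\[
Z_p=\{x\in Z\mid \lim_{z\to0}z\cdot x=p\},\qquad p\in Z^{S^1},
\]
and $Z_p$ is equivariantly isomorphic to the sum $T_p^+$ of the positive weight spaces of $T_pZ$. Its complex codimension is $\lambda_p$.

Write $p\preceq q$ if $p=q$ or there is a broken gradient line going up from $p$ to $q$. If the closure of $Z_p$ meets $Z_q$, then it contains $q$, and so $p\preceq q$ by compactness of the space of broken gradient lines. Hence, for every {\bf lower set} $P$ of this partial order, the set $U_P=\bigcup_{p\in P}Z_p$ is Zariski open. If $p$ is maximal in $P$, then $Z_p$ is closed in $U_P$, and there is an exact sequence
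\begin{equation}\label{eq:les}
\cdots\to H^i_{Z_p}(U_P,\Omega^j)\to H^i(U_P,\Omega^j)\to H^i(U_{P\setminus\{p\}},\Omega^j)\to H^{i+1}_{Z_p}(U_P,\Omega^j)\to\cdots
\end{equation}
of rational $\C^*$-modules \cite{Ke}. Here $\Omega^j$ is the sheaf of algebraic $j$-forms. We say that $\sigma$ has {\bf degree} $m$ if $z^*\sigma=z^m\sigma$ for all $z\in\C^*$, and we denote the part of degree $1$ by a subscript $1$.

\begin{lemma}\label{lem:local}
The group $H^i_{Z_p}(U_P,\Omega^j)$ vanishes for $i\neq\lambda_p$, and
\[
\sum_j\dim H^{\lambda_p}_{Z_p}(U_P,\Omega^j)_1\;y^j=(1+y)\big(\nu_p^+y^{\lambda_p}+\nu_p^-y^{\lambda_p-1}\big).
\]
\end{lemma}

\begin{proof}
Let $N$ be the normal bundle of $Z_p$. Since $Z_p$ is smooth, the sheaf $\mathcal H^i_{Z_p}(\Omega^j)$ vanishes for $i\neq\lambda_p$. For $i=\lambda_p$ it has an exhaustive filtration by pole order, with quotients
\[
\Omega^j|_{Z_p}\otimes\det N\otimes\operatorname{Sym}^mN,\qquad m\geq0 .
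\]
As $Z_p$ is affine, the same statements hold for the local cohomology groups and the global sections of these quotients. The sections of an equivariant vector bundle $\mathcal F$ on $Z_p\cong T_p^+$ form the $\C^*$-module $\operatorname{Sym}((T_p^+)^*)\otimes\mathcal F_p$. So, if $s$ records the degree and $w$ runs over the weights at $p$, the generating series of the dimensions is
\[
\prod_{w>0}\frac{1+ys^{w}}{1-s^{w}}\;\prod_{w<0}\frac{y+s^{|w|}}{1-s^{|w|}} .
\]
The claim follows by taking the coefficient of $s$.
\end{proof}

\begin{prop}\label{prop:key}
For every lower set $P$ and every $i$,
\begin{equation}\label{eq:key}
\sum_{p\in P,\ \lambda_p=i}\nu_p^+\;-\sum_{q\in P,\ \lambda_q=i+1}\nu_q^-\;=\;\dim H^i(U_P,\Omega^i)_1 .
\end{equation}
In particular the left-hand side is non-negative, and it is zero for $P=Z^{S^1}$.
\end{prop}

\begin{proof}
Put $h^{i,j}=\dim H^i(U_P,\Omega^j)_1$. Build up $P$ from the empty set one point at a time. Then \eqref{eq:les} and Lemma \ref{lem:local} show that $h^{i,j}$ is finite, that it vanishes unless $|i-j|\leq1$, and that
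\begin{equation}\label{eq:euler}
\sum_{i,j}(-1)^ih^{i,j}y^j=(1+y)\sum_{p\in P}\big(\nu_p^+(-y)^{\lambda_p}-\nu_p^-(-y)^{\lambda_p-1}\big).
\end{equation}
The connected group $\C^*$ acts trivially on $H^*(Z;\C)$, so $H^i(Z,\Omega^j)_1=0$ by the Hodge decomposition. Now obtain $P$ from $Z^{S^1}$ by removing one point at a time. This time \eqref{eq:les} shows that $h^{i,j}=0$ unless $|i+1-j|\leq 1$. Altogether, $h^{i,j}=0$ unless $j\in\{i,i+1\}$.

Compute the cohomology with a cover of $U_P$ by invariant affine open sets \cite{Su}. The operator $d$ and the contraction $\iota$ with the generator of the $\C^*$-action commute with the \v{C}ech differential. By Cartan's formula, $d\iota+\iota d$ is the identity in degree $1$. So, for each $i$, the complex $(H^i(U_P,\Omega^\bullet)_1,d)$ is exact, and $h^{i,i}=h^{i,i+1}$. The left-hand side of \eqref{eq:euler} is therefore $(1+y)\sum_ih^{i,i}(-y)^i$, which gives \eqref{eq:key}.
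\end{proof}

\subsection{Proof of Theorem \ref{thm:kahler}}
Let $Z$ be a component of $M^{\Z_k}$. It is a K\"ahler Hamiltonian $S^1$-space for $S^1/\Z_k$, and we compute $\lambda_p$, $\nu_p^\pm$ and $\preceq$ in $Z$. Fix $i$. Form a bipartite graph by joining each occurrence of $+1$ at a point $p$ with $\lambda_p=i$ to each occurrence of $-1$ at a point $q\succeq p$ with $\lambda_q=i+1$.

Given a set $A$ of such occurrences of $-1$, apply Proposition \ref{prop:key} to the lower set generated by the points where they occur. This shows that $A$ has at least $|A|$ neighbors. The two sides of the graph have the same size, so Hall's marriage theorem gives a perfect matching. Matched points satisfy $p\preceq q$ and $p\neq q$, hence $\psi(p)<\psi(q)$. Taken over all $k$, $Z$ and $i$, these matchings form an increasing multigraph describing $M$. By Proposition \ref{prop:criterion} it belongs to a toric 1-skeleton.

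Let $e$ be an edge from $p$ to $q$ labeled by $k$. A broken gradient line from $p$ to $q$ in $Z$ sweeps out a chain of rational curves $C_1,\dots,C_r$, where $C_l$ has generic stabilizer $\Z_{km_l}$ for some $m_l\geq1$. Every $\alpha\in H^2(M;\R)$ has an equivariant extension. Localization on $S_e$ and on the normalizations of the $C_l$ gives
\[
k\,\alpha[S_e]=\alpha(p)-\alpha(q)=\sum_l km_l\,\alpha[C_l].
\]
Since $H_2(M;\Z)$ is torsion free, $[S_e]=\sum_l m_l[C_l]$. \qed

\section{Theorem \ref{thm:counter}: a space without toric 1-skeleton}\label{sec:counter}

Throughout this section we fix $c=-100$ and $t_0=-380$. For a Hamiltonian $S^1$-space with regular value $c$ we set
\[
N(M)=\sum_{\psi(p)<c}(\nu_p^+-\nu_p^-).
\]
Our goal is a space with $N(M)=-1$.

\subsection{Corners}

\begin{defin}
A {\bf corner} is an unbounded convex polygon $\Delta$ in the $(x,t)$-plane with vertices $y_0,\dots,y_5$, all of height $t>t_0$, and with the following edges. The edge $e_0$ is the ray going down from $y_0$ in the line $x=0$. For $1\leq i\leq5$ the edge $e_i$ goes from $y_{i-1}$ to $y_i$, and $e_6$ is a ray starting at $y_5$. The directions $(x_i,-h_i)$ of $e_1,\dots,e_6$ are
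\[
(1,-5),\quad(2,-11),\quad(3,-17),\quad(1,-6),\quad(1,-7),\quad(5,-36).
\]
\end{defin}

Consecutive directions form a basis of $\Z^2$, so $\Delta$ defines a noncompact symplectic toric $4$-manifold. Let $(R_\Delta,\omega_R)$ be its compact part $\{t\geq t_0\}$, with the circle action generated by $t$. We denote the fixed points again by $y_i$. The weights are $-1,-5$ at $y_0$, and $h_i,-h_{i+1}$ at $y_i$ for $i\geq1$.

\begin{defin}
An equivariant symplectic embedding $F\colon R_\Delta\to M$ with $\psi\circ F=t$ is {\bf admissible} if the weights of its normal bundle
\begin{itemize}
\item[(a)] are pairwise distinct at each $y_i$;
\item[(b)] are positive at $y_0$;
\item[(c)] are divisible by neither $h_i$ nor $h_{i+1}$ at $y_i$, for $1\leq i\leq5$.
\end{itemize}
\end{defin}

\begin{lemma}\label{lem:move}
Let $\Delta'\subset\Delta$ be corners with no vertex at height $c$, such that $\Delta'$ is obtained by moving one bounded edge of $\Delta$ inwards. Let $M$ be a Hamiltonian $S^1$-space of dimension $2n\geq6$, with regular value $c$ and with an admissible embedding of $R_\Delta$.

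Then there is a Hamiltonian $S^1$-space $M'$ of dimension $2n$, with regular value $c$ and with an admissible embedding of $R_{\Delta'}$, such that
\[
N(M')=\begin{cases}N(M)-1&\text{if } t(y_0')<c<t(y_0),\\ N(M)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $e_i$ be the edge that moves, and let $S\subset R_\Delta$ be its sphere. Let $\ell\geq0$ be the primitive affine function vanishing on $e_i$, so that $\Delta'=\Delta\cap\{\ell\geq\delta\}$. A neighborhood of $\{\ell\leq\delta\}$ in $R_\Delta$ is a disc bundle over $S$. Over it, the normal bundle of $F$ splits equivariantly into $r=n-2$ line bundles, and the action of the $2$-torus lifts to each of them.

By the equivariant symplectic neighborhood theorem, a neighborhood of $F(\{\ell\leq\delta\})$ in $M$ therefore has a toric action containing our circle. Let $\rho_1,\dots,\rho_r\geq0$ generate the rotations of the line bundles. Extend $\ell$ so that it vanishes on the facet lying over $e_i$. For some $\eta>0$, the moment image of a suitable neighborhood is a prism with base
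\[
Q=\{0\leq\ell<\delta+\eta,\ \ \rho_j\geq0,\ \ \textstyle\sum_j\rho_j<\eta\}.
\]
The prism has two disjoint end facets, one for each endpoint $y$ of $e_i$. On the end facet at $y$ we have
\[
\psi=t(y)+\tau\ell+\sum_jw_j\rho_j,
\]
where the $w_j$ are the normal weights of $F$ at $y$, and $\tau$ is the weight of $R_\Delta$ at $y$ that is normal to $S$. By (b) and (c), $w_j\neq k\tau$ for all integers $k\geq0$.

Let $K$ be a large multiple of $h_1\cdots h_6$. Choose $d_1>\dots>d_K>0$ with sum $\delta$ and with $d_1-d_K<K^{-2}$. For large $K$ we have $d_1<\eta$. Define $M'$ by the symplectic cuts \cite{Le}
\[
\ell+k\sum_j\rho_j\geq d_1+\dots+d_k,\qquad k=1,\dots,K .
\]
They only affect the compact set $\{\ell\leq\delta,\ \sum_j\rho_j\leq d_1\}$. The $k$-th cut truncates the vertex of the base that lies on the $\ell$-axis by the amount $d_k$. For $k\geq 2$ the bounded edges at that vertex have length $d_{k-1}>d_k$. Thus each cut is the blow-up of an invariant sphere, and $M'$ is smooth.

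At the end $y$, the sphere blown up in the $k$-th step has normal weights $\tau$ and $w_j-(k-1)\tau$. These are nonzero and pairwise distinct, so the fixed points remain isolated. The cuts turn $F(R_\Delta)$ into a copy of $R_{\Delta'}$. At the vertex $y'$ that replaces $y$, its normal weights are $w_j-K\tau$. By the choice of $K$, and since $\tau=-1$ if $y=y_0$, the new embedding is admissible.

It remains to count. The new fixed points at the end $y$ other than $y'$ have $\sum_j\rho_j\leq d_1$ and $\ell<1/K$. For large $K$ they lie on the same side of the level $c$ as $y$. The weight along the prism is $\pm h_i\neq\pm1$. The two ends of a bounded edge of the truncated base carry opposite weights, and the remaining edges carry the weights $\tau,w_1,\dots,w_r$. Hence the sum of $\nu^+-\nu^-$ over all new fixed points at this end, including $y'$, is $\nu_y^+-\nu_y^-$.

For large $K$ we have $|w_j-K\tau|\geq2$. So $y'$ contributes $-1$ to this sum if $y=y_0$, and $0$ otherwise. The formula for $N(M')$ follows.
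\end{proof}

\subsection{A blow-up of a toric manifold}
Let $X$ be the toric $\C P^5$-bundle over $\C P^1$ with moment polytope
\[
s_1,\dots,s_5\geq0,\qquad s_1+\dots+s_5\leq100,\qquad 0\leq s_0\leq1+s_2+5s_3+5s_4+8s_5 .
\]
Consider the circle action generated by
\[
\psi=5s_0+s_1-6s_2-23s_3-29s_4-36s_5 .
\]
On the facet opposite to $\{s_0=0\}$ we have $\psi=5+s_1-s_2+2s_3-4s_4+4s_5$. So there are twelve fixed points:
\begin{itemize}
\item[$\bullet$] For $w\in W=\{1,0,-6,-23,-29,-36\}$, a point $p_w$ at height $100w$. Its weights are $5$ and $v-w$ for $v\in W\setminus\{w\}$.
\item[$\bullet$] For $w\in W'=\{4,2,1,0,-1,-4\}$, a point $q_w$ at height $5+100w$. Its weights are $-5$ and $v-w$ for $v\in W'\setminus\{w\}$.
\end{itemize}

Lemma \ref{lem:sphere} gives an invariant symplectic sphere $Y\subset X$ with weight $1$ at $p_0$ and $-1$ at $q_0$. Its normal weights are
\[
5,-6,-23,-29,-36\ \text{ at } p_0,\qquad\qquad -5,-4,1,2,4\ \text{ at }q_0 .
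\]
Let $(B,\omega,\psi)$ be the equivariant blow-up of $X$ along $Y$ by a small amount $\varepsilon<1/100$, and let $D\subset B$ be the exceptional divisor. (Blowing up a symplectic submanifold in order to leave the K\"ahler category is an idea of McDuff \cite{Mc}.)

Each normal weight $a$ at a pole $z$ of $Y$ gives a fixed point in $D$ at height $\psi(z)+\varepsilon a$. Its weights are the weight $\pm1$ of $Y$ at $z$, the weight $a$, which is normal to $D$, and the differences $a'-a$ with the other normal weights $a'$ at $z$. Six of these points are listed in Table \ref{table}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & pole & $a$ & $\psi$ & two of the weights & the other weights\\ \hline\hline
$y_0$ & $q_0$ & $-5$ & $5-5\varepsilon$ & $-1,\,-5$ & $1,\,6,\,7,\,9$\\ \hline
$y_1$ & $p_0$ & $5$ & $5\varepsilon$ & $5,\,-11$ & $1,\,-28,\,-34,\,-41$\\ \hline
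$y_2$ & $p_0$ & $-6$ & $-6\varepsilon$ & $11,\,-17$ & $1,\,-6,\,-23,\,-30$\\ \hline
$y_3$ & $p_0$ & $-23$ & $-23\varepsilon$ & $17,\,-6$ & $1,\,28,\,-13,\,-23$\\ \hline
$y_4$ & $p_0$ & $-29$ & $-29\varepsilon$ & $6,\,-7$ & $1,\,23,\,34,\,-29$\\ \hline
$y_5$ & $p_0$ & $-36$ & $-36\varepsilon$ & $7,\,-36$ & $1,\,13,\,30,\,41$\\ \hline
\end{tabular}
\medskip
\caption{Six fixed points of $B$.}\label{table}
\end{table}

Let $\Delta_1$ be the corner with $y_0=(0,5-5\varepsilon)$ whose edges $e_1,\dots,e_5$ have lattice lengths $1-2\varepsilon,\varepsilon,\varepsilon,\varepsilon,\varepsilon$. Its vertices have the heights in Table \ref{table}, and the weights of $R=R_{\Delta_1}$ are the two weights singled out there.

\begin{lemma}\label{lem:B}
The space $B$ has the following properties.
\begin{enumerate}
\item For $1\leq i\leq6$, the component $\Sigma_i$ of $B^{\Z_{h_i}}$ through $y_{i-1}$ is a sphere. Its other pole is $y_i$ if $i\leq5$, and $p_{-36}$ if $i=6$. Moreover $\Sigma_6\cap D=\{y_5\}$.
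\item Apart from $y_5$, all fixed points with $\lambda_p\leq1$ have height less than $t_0$.
\item The action is free outside finitely many submanifolds of real codimension at least $4$.
\item The value $c$ is regular, and $N(B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Exactly one weight at $y_{i-1}$ is divisible by $h_i$. The spheres $\Sigma_2,\dots,\Sigma_5$ are lines in the fiber of $D$ over $p_0$. The spheres $\Sigma_1$ and $\Sigma_6$ are the proper transforms of the toric spheres joining $p_0$ to $q_0$ and to $p_{-36}$.

(2) The other points with $\lambda_p\leq1$ are $p_{-36}$, $p_{-29}$ and $q_{-4}$. The highest of them has height $-395$.

(3) It suffices to see that no five weights at a fixed point have a common factor. For $p_w$ and $q_w$, note that each of $W$ and $W'$ contains $0$ and $1$, and has no five elements congruent modulo $5$. At a fixed point in $D$, one weight is $\pm1$ and the other five generate $\Z$.

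(4) The fixed points with $\psi\leq c$ are $p_{-36},p_{-29},p_{-23},p_{-6}$ and $q_{-4}$. None of them has height $c$ or a weight $\pm1$.
\end{proof}

\subsection{Embedding the corner}
Let $S^1$ act on $\C^5$ with weights
\[
(\kappa_0,\dots,\kappa_4)=(43,47,53,59,61).
\]
We write $\Lambda=\frac12|z|^2\,d\arg z$ for the standard primitive of the symplectic form of $\C$.

\begin{prop}\label{prop:embed}
There is an equivariant symplectic embedding $F\colon R\to B\times\C^5$ that preserves the moment maps and sends $y_i$ to $(y_i,0)$ for $i=0,\dots,5$.
\end{prop}

We first construct a map $R\to B$ that lowers the moment map, and then use $\C^5$ to correct the symplectic form. This last step is an equivariant version of a device of Gromov and Tischler \cite{Gr,Ti}.

\begin{proof}
Let $C\subset R$ be the preimage of $e_1\cup\dots\cup e_6$. The action is free on its complement, and
\[
R\setminus C\cong S^1\times U,\qquad U=\big\{(\zeta,t)\in\C\times[t_0,\infty)\ \big|\ (\tfrac12|\zeta|^2,t)\in\Delta_1\setminus(e_1\cup\dots\cup e_6)\big\}.
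\]
We use the coordinates $\theta\in S^1$ and $u\in U\subset\R^3$. Equivariant maps $R\setminus C\to B$ correspond to arbitrary maps $U\to B$.

\smallskip
\emph{Step 1: a neighborhood of $C$.} Choose equivariant Darboux charts at the points $y_i\in B$, such that $D$ is a coordinate hyperplane at $y_5$. In these charts the spheres $\Sigma_i$ are coordinate axes. Near $y_i\in R$, let $j$ be the linear inclusion of the coordinate plane with the two weights singled out in Table \ref{table}.

Since the heights agree, $j$ extends to an equivariant, height preserving, and hence symplectic embedding of the preimage of $e_i$ into $\Sigma_i$. Next we extend its normal derivative along $\Sigma_i$. Over a meridian, this amounts to choosing a unit section of an isotypic summand for $\Z_{h_i}$ of the normal bundle of $\Sigma_i$, with prescribed values near the fixed points. Such a section exists because the unit sphere of a complex vector space is connected. Using tubular neighborhoods, we get an equivariant embedding $j$ of a neighborhood of $C$, such that $j^*\omega-\omega_R$ vanishes at the points of $C$ and near the $y_i$. The radial homotopy in the normal directions gives an invariant primitive of this form that vanishes at the points of $C$.

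Choose a smooth function $z_0\colon R\to\C$ of weight $\kappa_0$ that vanishes to infinite order on $C$ and nowhere else. Apply Moser's argument to $(j,z_0)$. We obtain an invariant neighborhood $\mathcal N$ of $C$ and an equivariant symplectic embedding $(f_0,z_0)\colon\mathcal N\to B\times\C$ that preserves the moment maps. Here $f_0$ is an embedding, and the new $z_0$ still vanishes exactly on $C$. Hence
\begin{equation}\label{eq:below}
\psi\circ f_0<t\quad\text{on }\mathcal N\setminus C .
\end{equation}
Fix $t'$ slightly larger than $\psi(y_5)$. By Lemma \ref{lem:B} (1) and the choice of the chart at $y_5$, we may shrink $\mathcal N$ so that $f_0$ maps $(\mathcal N\setminus C)\cap\{t\leq t'\}$ into $B\setminus D$.

\smallskip
\emph{Step 2: an extension avoiding $D$.} Let $\mathbb D$ be a closed disc. Choose a solid cylinder $A\cong\mathbb D\times[t_0,t_1]$ in $U$, with $t$ as its second coordinate and $t_1>t'$, so large that $f_0$ is defined over the closure of $U\setminus A$. Since $A$ retracts onto the union of its side and its top, $f_0$ extends to an equivariant map $f\colon R\to B$. Let $g\colon U\to B$ be the corresponding map.

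We claim that the disc $g|_{\mathbb D\times\{t_0\}}$ has intersection number zero with $D$. Let $L$ be the equivariant line bundle on $B$ with an invariant section cutting out $D$. The intersection number is the degree of the orbifold line bundle induced by $f^*L$ on the sphere $\partial R/S^1$. By localization on a manifold with boundary \cite{Ka}, this degree is, up to sign, the sum over the fixed points of $R$ of the weight of $f^*L$ divided by the product of the weights of $R$. The weight of $L$ at $y_i$ is the number $a$ in Table \ref{table}, so the sum is
\begin{equation}\label{eq:zero}
-\frac{5}{1\cdot 5}-\frac{5}{5\cdot11}+\frac{6}{11\cdot17}+\frac{23}{17\cdot6}+\frac{29}{6\cdot7}+\frac{36}{7\cdot36}=0 .
\end{equation}

The side of $A$ is mapped to $B\setminus D$ for $t\leq t'$, so the disc $g|_{\mathbb D\times\{t'\}}$ also has intersection number zero with $D$. Both $B$ and $B\setminus D\cong X\setminus Y$ are simply connected. By the theorems of Hurewicz and Thom, the intersection number gives an isomorphism $\pi_2(B,B\setminus D)\cong\Z$. So we can deform $g$ on $\mathbb D\times[t',t_1]$, relative to the side and the top, until $g(\mathbb D\times\{t'\})$ misses $D$. Then we redefine $g$ on $\mathbb D\times[t_0,t']$ by retracting this cylinder onto its side and top. After smoothing, we have
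\begin{equation}\label{eq:avoid}
g(u)\notin D\quad\text{whenever }t(u)\leq t'.
\end{equation}

\smallskip
\emph{Step 3: lowering the moment map.} All changes in this step are made in a small neighborhood of $A$, so $f=f_0$ near $C$ throughout. Take an invariant metric on $B$ for which $\nabla\psi$ is tangent to $D$. Let $B_p$ be the set of points that flow down to the fixed point $p$. It is a submanifold of codimension $2\lambda_p$. We have $B_{y_5}\subset D$, since all positive weight spaces at $y_5$ are tangent to $D$.

As $\dim A=3$, after a small perturbation $g(A)$ misses all $B_p$ with $\lambda_p\geq2$. The perturbation preserves \eqref{eq:avoid}, and it preserves the inequality $\psi\circ g<t$ on $U\setminus A$ given by \eqref{eq:below}.

Let $u\in A$ and $g(u)\in B_p$. By Lemma \ref{lem:B} (2), either $\psi(p)<t_0$ or $p=y_5$. In the second case $g(u)\in D$, and so $t(u)>t'>\psi(p)$ by \eqref{eq:avoid}. In both cases $\psi(p)<t(u)$. Since $A$ is compact, there is a single time $T$ after which the downward gradient flow has taken $g(u)$ below the height $t(u)$ for all $u\in A$. Apply this flow for a time that equals $T$ on $A$ and is cut off to zero outside. We obtain
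\[
G:=t-\psi\circ f>0\quad\text{on }R\setminus C .
\]

By Lemma \ref{lem:B} (3), a further small perturbation makes $g$ take values in the free locus $B^\circ$. Since $\dim B^\circ/S^1=11>2\dim U$, general position then makes the induced map $U\to B^\circ/S^1$ injective. Now $f$ is injective, and $G$ is still positive on $R\setminus C$.

\smallskip
\emph{Step 4: correcting the symplectic form.} The closed invariant form
\[
\omega_R-f^*\omega-d(G\,d\theta)
\]
on $R\setminus C$ is annihilated by $\iota_\xi$, so it comes from $U$. Near $C$ it has the primitive $z_0^*\Lambda-G\,d\theta$, which also comes from $U$. Both $U$ and the complement of a large solid cylinder like $A$ are contractible. Hence this primitive, restricted to a smaller neighborhood of $C$, extends to a primitive on $U$. We get a smooth map $b\colon U\to\R^3$ such that the form
\[
\beta=G\,(d\theta+b\cdot du)
\]
satisfies $d\beta=\omega_R-f^*\omega$, and $\beta=z_0^*\Lambda$ near $C$.

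Choose smooth invariant functions with $\chi_0^2+\chi_1^2=1$, such that $\chi_0=1$ near $C$ and $\chi_0$ is supported where $\beta=z_0^*\Lambda$. Let $v_1,\dots,v_4\in\R^3$ be the vertices of a tetrahedron containing the compact set $b(\operatorname{supp}\chi_1)$ in its interior. Near $\operatorname{supp}\chi_1$, write $b=\sum_k\mu_kv_k$ with smooth functions $\mu_k>0$ of sum $1$. Put
\[
z_k=\chi_1\sqrt{2G\mu_k/\kappa_k}\;e^{i\kappa_k(\theta+v_k\cdot u)},\qquad k=1,\dots,4 .
\]
The function $z_k$ is smooth on $R$ and has weight $\kappa_k$, and
\[
(\chi_0z_0)^*\Lambda+\sum_{k=1}^4z_k^*\Lambda=\chi_0^2\beta+\chi_1^2\,G\sum_{k=1}^4\mu_k(d\theta+v_k\cdot du)=\beta .
\]
So $F=(f,\chi_0z_0,z_1,\dots,z_4)$ pulls back the symplectic form to $f^*\omega+d\beta=\omega_R$, and the moment map to $\psi\circ f+\beta(\xi)=t$. In particular $F$ is an immersion. It is injective because $f$ is.
\end{proof}

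\subsection{Proof of Theorem \ref{thm:counter}}
Let $S^1$ act on $\C P^5$ with exponents $0,\kappa_0,\dots,\kappa_4$, and normalize the moment map to vanish at its minimum $o$. Take the symplectic form so large that the Darboux ball around $o$ contains the projection of $F(R)$ to $\C^5$, and that the other fixed points have height greater than $3600$.

Then $M_1=B\times\C P^5$ is a Hamiltonian $S^1$-space of dimension $22$. Its fixed points with $\psi\leq c$ lie in $B\times\{o\}$. So $c$ is regular and $N(M_1)=0$, by Lemma \ref{lem:B} (4). The normal weights of $F\colon R\to M_1$ are those in the last column of Table \ref{table}, together with the primes $\kappa_0,\dots,\kappa_4$. Hence $F$ is admissible.

The vertex $y_5$ of $\Delta_1$ is $(1+5\varepsilon,-36\varepsilon)$, so the lines containing $e_0$ and $e_6$ meet at $(0,\frac{36}5)$. For $1\leq s\leq50$, let $\Delta_s$ be the image of $\Delta_1$ under the dilation with this center and ratio $s$. As $s$ grows, these two lines stay fixed and each bounded edge moves inwards. For $\Delta_{50}$ we have
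\[
t(y_0)=-102.8-250\varepsilon<c,\qquad t(y_5)=-352.8-1800\varepsilon>t_0 .
\]
So every $\Delta_s$ is a corner.

Being a corner is an open condition on the positions of the five bounded edges. We can therefore pass from $\Delta_1$ to $\Delta_{50}$ through finitely many corners, moving one edge inwards at a time, and never placing a vertex at height $c$. The vertex $y_0$ crosses the height $c$ in exactly one of these moves. Applying Lemma \ref{lem:move} to each move gives a Hamiltonian $S^1$-space $M$ of dimension $22$ with $N(M)=-1$.

For $n>11$, take the product of $M$ with $n-11$ large spheres, each rotated with weight $2$ and with moment map vanishing at its minimum. This does not change $N$. Finally, $N=-1$ violates condition (iii) of Proposition \ref{prop:criterion} for $k=1$. So there is neither a toric 1-skeleton nor an increasing multigraph. \qed

\section{Consequences in algebraic geometry}\label{sec:fano}

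Recall that the {\bf pseudoindex} $\iota$ of a Fano manifold is the least value of $c_1$ on a rational curve. It is a positive multiple of the index.

\begin{corollary}\label{cor:fano}
Let $M$ be a smooth complex projective variety of dimension $n$, on which an algebraic torus acts with finitely many fixed points.
\begin{enumerate}
\item The class $c_{n-1}$ is Poincar\'e dual to a sum of $\frac n2\chi(M)$ nonzero effective cycles of rational curves. In particular $c_{n-1}H\geq\frac n2\chi(M)$ for every ample divisor $H$.
\item If $M$ is Fano with pseudoindex $\iota$, then
\begin{equation}\label{eq:fano}
\sum_{j=0}^n\Big(j-\frac n2\Big)^2b_{2j}(M)\;\geq\;\frac{n(\iota+1)}{12}\,\chi(M).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
A generic circle in the torus, together with an invariant K\"ahler form, makes $M$ a K\"ahler Hamiltonian $S^1$-space. Theorems \ref{thm:kahler} and \ref{thm:GHS} give (1). In the Fano case each of the $\frac n2\chi(M)$ terms on the left of \eqref{eq:GHS} is at least $\iota$, which gives (2).
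\end{proof}

\begin{rmk}
Equality holds in \eqref{eq:fano} for the products $(\C P^{\iota-1})^m$. For $n=3$ the inequality reads $\iota\,\chi(M)\leq16$, and for $n=4$ it implies $b_4\leq b_2+10$. The even Betti numbers of a K\"ahler manifold are unimodal by the hard Lefschetz theorem. So the hypotheses of \cite[Corollaries 5.5 and 5.8]{GHS} hold for all the Fano manifolds in Corollary \ref{cor:fano}.
\end{rmk}

\begin{rmk}
Unlike in the toric case, there is no analogue of Corollary \ref{cor:fano} (1) for $c_{n-2}$. The smooth threefold
\[
\{x_0^ky_0+x_1^ky_1+x_2^ky_2=0\}\subset\C P^2\times\C P^2
\]
has a torus action with six fixed points. The hyperplane class $H$ of the second factor is nef, and $c_1H^2=k(3-k)$. So $c_1$ is not effective for $k\geq4$.
\end{rmk}

\begin{thebibliography}{GHS}

\bibitem[At]{At} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982).

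\bibitem[BS]{BS} V. Batyrev and K. Schaller, \emph{Stringy Chern classes of singular toric varieties and their applications}, arXiv:1607.04135.

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[CL]{CL} J. B. Carrell and D. I. Lieberman, \emph{Holomorphic vector fields and Kaehler manifolds}, Invent. Math. 21 (1973).

\bibitem[Ch1]{Ch1} I. Charton, \emph{Hamiltonian $S^1$-spaces with large equivariant pseudo-index}, arXiv:1903.03668.

\bibitem[Ch2]{Ch2} I. Charton, \emph{Toric one-skeletons for complexity-one spaces}, arXiv:2001.11386.

\bibitem[GHS]{GHS} L. Godinho, F. von Heymann and S. Sabatini, \emph{12, 24 and beyond}, arXiv:1604.00277.

\bibitem[GLS]{GLS} L. Godinho, N. Lindsay and S. Sabatini, \emph{On a symplectic generalization of a Hirzebruch problem}, arXiv:2403.00949.

\bibitem[GS]{GS} L. Godinho and S. Sabatini, \emph{New tools for classifying Hamiltonian circle actions with isolated fixed points}, arXiv:1206.3195.

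\bibitem[Gr]{Gr} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[Ha]{Ha} A. Hattori, \emph{$S^1$-actions on unitary manifolds and quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1985).

\bibitem[JT]{JT} D. Jang and S. Tolman, \emph{Hamiltonian circle actions on eight dimensional manifolds with minimal fixed sets}, arXiv:1408.6580.

\bibitem[Ka]{Ka} J. Kalkman, \emph{Cohomology rings of symplectic quotients}, J. Reine Angew. Math. 458 (1995).

\bibitem[Ke]{Ke} G. Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. 29 (1978).

\bibitem[Le]{Le} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995).

\bibitem[Mc]{Mc} D. McDuff, \emph{Examples of simply-connected symplectic non-K\"ahlerian manifolds}, J. Differential Geom. 20 (1984).

\bibitem[Su]{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974).

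\bibitem[Ti]{Ti} D. Tischler, \emph{Closed 2-forms and an embedding theorem for symplectic manifolds}, J. Differential Geom. 12 (1977).

\bibitem[Wu]{Wu} S. Wu, \emph{On the instanton complex of holomorphic Morse theory}, arXiv:math/9806118.

\end{thebibliography}

\end{document}
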